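\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\cU{{\mathcal U}}
\newcommand\cV{{\mathcal V}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}
\newcommand\EE{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{The Erd\H os--Rothschild problem for chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
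An $(r,k)$-coloring of a family $\cF$ of sets is a map $\chi:\cF\to[r]$ under which no chain of $k$ sets is monochromatic. Let $f(r,k;n)$ be the largest number of $(r,k)$-colorings that a family $\cF\subseteq 2^{[n]}$ can have. Das, Glebov, Sudakov and Tran found the extremal families for $r=2$ and for $(r,k)=(3,2)$, and they determined $\log f(r,k;n)$ asymptotically when $r\ge 3$ and $r(k-1)$ is divisible by three.

We find the extremal families for all $r,k\ge 2$ and all large enough $n$. They are the unions of $h$ middle levels, where for $r\ge 3$ the number $h$ is the integer nearest to $r(k-1)/3$. The only exception is $(r,k)=(4,2)$ with $n$ odd, where $h=2$. We also determine $\log f(r,k;n)$ up to a relative error of $O(e^{-\sqrt n})$.

The proof uses the canonical partitions of the color classes to turn the count into a weight on maximal chains that is maximized by full levels. An entropy argument and a local recoloring argument then make this bound exact.
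\end{abstract}

\section{Introduction}

By a theorem of Sperner \cite{S}, a family of subsets of $[n]=\{1,2,\dots,n\}$ in which no member contains another has at most $M:=\binom{n}{\lfloor n/2\rfloor}$ members. The family $\binom{[n]}{j}$ of all $j$-element subsets is called a \textit{level}. By a \textit{union of $h$ middle levels} we mean a union of $h$ levels that has the largest possible size. There are at most two such families, and if there are two, then taking complements exchanges them. Erd\H os \cite{E1} proved that the largest families without a chain of $k$ sets are the unions of $k-1$ middle levels.

In 1974, Erd\H os and Rothschild \cite{E2} asked which graph on $n$ vertices has the most edge colorings without a monochromatic triangle. For two colors the answer is the Tur\'an graph, as shown by Yuster \cite{Y}. Alon, Balogh, Keevash and Sudakov \cite{ABKS} proved the corresponding statement for all cliques and two or three colors, and showed that it fails for more colors. Pikhurko, Staden and Yilma \cite{PSY} reduced the asymptotic problem for graphs to a finite optimization problem, whose solution is not known in general. This paper is about the analogous question for chains, which was raised by Das, Glebov, Sudakov and Tran \cite{DGST}.

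\vskip 0.3truecm

\noindent\textbf{Definition.} Let $r,k\ge 2$. An \textit{$(r,k)$-coloring} of $\cF\subseteq 2^{[n]}$ is a map $\chi:\cF\to[r]$ such that there are no sets $F_1\subsetneq F_2\subsetneq\dots\subsetneq F_k$ of the same color. We write $\col(\cF)$ for the number of $(r,k)$-colorings of $\cF$ and put
\[
f(r,k;n)=\max\{\col(\cF):\cF\subseteq 2^{[n]}\}.
\]
A family attaining this maximum is called \textit{extremal}.

\begin{theorem}[Das, Glebov, Sudakov, Tran \cite{DGST}]\label{thm:dgst}
\textbf{(a)} If $r=2$ or $(r,k)=(3,2)$, and $n$ is large enough, then the unions of $k-1$ middle levels are extremal.

\textbf{(b)} We have $f(r,k;n)\le 3^{(r(k-1)/3+o(1))M}$. If $r\ge 3$ and $3$ divides $r(k-1)$, then the exponent is asymptotically sharp.
\end{theorem}

To our knowledge, the extremal families were not known for any other pair $(r,k)$. Even the asymptotics of $\log f(r,k;n)$ was open when $r\ge4$ and $3$ does not divide $r(k-1)$. Our main result settles all cases. Let
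\[
h=\begin{cases}
k-1 & \text{if } r=2,\\
2 & \text{if } (r,k)=(4,2) \text{ and $n$ is odd},\\
\text{the integer nearest to } r(k-1)/3 & \text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{thm:main}
For all $r,k\ge 2$ there exists $n_0=n_0(r,k)$ such that for $n\ge n_0$ a family $\cF\subseteq 2^{[n]}$ is extremal if and only if it is a union of $h$ middle levels.
\end{theorem}

Comparing $h$ with $k-1$ tells us when the largest families without a chain of $k$ sets are optimal.

\begin{corollary}\label{cor:trivial}
Let $n$ be large enough. The unions of $k-1$ middle levels are extremal if and only if $r\le 3$, or $(r,k)=(4,2)$ and $n$ is even. In these cases $f(r,k;n)=r^m$, where $m$ is the sum of the $k-1$ largest binomial coefficients $\binom nj$.
\end{corollary}

Our second theorem describes the number and the structure of the colorings. All logarithms are natural, and $\log^+x=\log\max\{x,1\}$. A \textit{template} is a sequence $\Lambda=(\Lambda_0,\dots,\Lambda_n)$ of subsets of $[r]$, called lists, such that every color is in at most $k-1$ lists. Its \textit{support} and its \textit{value} are
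\[
\cF_\Lambda=\bigcup_{j:\,\Lambda_j\ne\emptyset}\binom{[n]}{j},\qquad
\val(\Lambda)=\sum_{j=0}^n\binom nj\log^+|\Lambda_j|.
\]
Let $t=t(r,k;n)$ be the largest value of a template, and call the templates of value $t$ \textit{optimal}. Giving each $S\in\cF_\Lambda$ any color from $\Lambda_{|S|}$ produces an $(r,k)$-coloring, so $\col(\cF_\Lambda)\ge e^{\val(\Lambda)}$. We say that a coloring $\chi$ of a family $\cF$ \textit{follows} $\Lambda$ if $\chi(S)\in\Lambda_{|S|}$ for all but at most $M/n$ sets $S\in\cF$.

\begin{theorem}\label{thm:count}
Let $r,k\ge2$ be fixed and let $n$ be large enough.

\textbf{(a)} $t\le \log f(r,k;n)\le t+e^{-\sqrt n}M$.

\textbf{(b)} If $\col(\cF)\ge e^t$, then a $(1-o(1))$-fraction of the $(r,k)$-colorings of $\cF$ follow some optimal template.
\end{theorem}

The optimal templates are found in Section 2. Writing $q=r(k-1)$, they give the following.

\begin{corollary}\label{cor:asym}
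We have $f(r,k;n)=\mu^{(1+O(1/n))M}$, where $\mu=2^{k-1}$ if $r=2$, while for $r\ge 3$
\[
\mu=\begin{cases}
3^{q/3} & \text{if } q\equiv 0 \pmod 3,\\
4\cdot 3^{(q-4)/3} & \text{if } q\equiv 1 \pmod 3,\\
2\cdot 3^{(q-2)/3} & \text{if } q\equiv 2 \pmod 3.
\end{cases}
\]
\end{corollary}

The starting point of our proofs is the method that Gerbner, Keszegh and Patk\'os \cite{GKP} used to count copies of posets in families without long chains. They take the \textit{canonical partition} of the family into antichains, obtained by repeatedly removing the minimal members. They then bound the count by a weight on chains that depends only on the sizes of the sets, and use that such a weight is maximized by a union of full levels \cite{GP}. We apply the canonical partition to every color class. Along each maximal chain this produces a template, and averaging over maximal chains as in \cite{L} bounds the number of colorings by $e^t$, provided that the partitions are known. The new work is to show that the partitions can be described at a cost smaller than the loss that they cause.

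Several other ideas are borrowed. Counting by revealing a few sets goes back to Kleitman's work on Dedekind's problem \cite{Kl}, and the entropy approach to that problem is due to Kahn \cite{Ka}. Assigning lists of colors to the parts of a construction is standard in Erd\H os--Rothschild problems \cite{DGST,PSY}. Section 4 is a Peierls-type argument in which a connected set of defects is described by a small subset, following Sapozhenko \cite{Sa}. Such descriptions were combined with entropy in the study of proper colorings by Kahn and Park \cite{KP}, Peled and Spinka \cite{PS}, and Jenssen and Keevash \cite{JK}.

Section 2 deals with templates. In Section 3 we develop the weighted chain method and prove Theorem \ref{thm:count}. Theorem \ref{thm:main} is proved in Section 4, and Section 5 lists some remaining questions. Throughout, $r$ and $k$ are fixed, $n$ is large, and ``coloring'' means $(r,k)$-coloring. Implicit constants depend only on $r$ and $k$. So does the positive constant $\delta$, whose value may decrease from one occurrence to the next.

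\section{Optimal templates}

\begin{lemma}\label{lem:temp}
We have $t=(\log\mu+O(1/n))M$, and the following statements hold.

\textbf{(a)} In an optimal template every color is in exactly $k-1$ lists, and every non-empty list has at least two colors. The support is a union of $h$ middle levels, except that for $(r,k)=(4,2)$ and odd $n$ it may also be a single middle level.

\textbf{(b)} If $\Lambda$ is not optimal, then $\val(\Lambda)\le t-\delta M/n$.

\textbf{(c)} If $\sum_j|\Lambda_j|<q$, then $\val(\Lambda)\le t-\delta M$.
\end{lemma}

\begin{proof}
The list sizes of a template are at most $r$ and their sum is at most $q$. Conversely, all such sizes with sum $q$ occur: write down $1,2,\dots,r$ repeatedly $k-1$ times and cut this sequence into consecutive blocks.

Consider the multisets of positive integers that are at most $r$ and have sum at most $q$. For $r=2$ the largest product is attained only by $k-1$ twos. For $r\ge3$ a multiset with the largest product has sum exactly $q$ and no part equal to $1$. It has no part $a\ge5$, as $3(a-3)>a$, and it contains none of $\{2,2,2\}$, $\{2,4\}$ and $\{4,4\}$. So it consists of threes, together with one $2$ if $q\equiv2 \pmod 3$, and together with either one $4$ or two twos if $q\equiv1\pmod 3$. Note that the last case forces $r\ge4$. In all cases the largest product is $\mu$.

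Let $c_1\ge c_2\ge\dots$ be the numbers $\binom nj$, $0\le j\le n$, in decreasing order. For $m\le q+2$ we have $c_m=(1-O(1/n))M$, and $c_m-c_{m+1}$ is either $0$ or at least $\delta M/n$. No three of the $c_m$ are equal. Thus $t=(\log\mu+O(1/n))M$, and a template whose non-zero list sizes have product less than $\mu$ has value at most $t-\delta M$. This proves \textbf{(c)}.

Now fix a multiset $\ell_1\ge\dots\ge\ell_s\ge2$ of product $\mu$, and put $\ell_{s+1}=1$. A template with these list sizes has value $\sum_{m=1}^s(\log\ell_m-\log\ell_{m+1})B_m$, where $B_m$ is the total size of the levels that carry $\ell_1,\dots,\ell_m$. Each $B_m$ is either equal to $c_1+\dots+c_m$ or smaller by at least $\delta M/n$. Hence the best value is $\sum_m c_m\log\ell_m$, every other value is smaller by at least $\delta M/n$, and the best value requires the support to be a union of $s$ middle levels.

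It remains to compare the two multisets in the case $r\ge4$, $q\equiv1\pmod3$. Put $s=(q-1)/3$. The best value with one $4$ exceeds the best value with two twos by
\[
(c_1-c_s)\log(4/3)+(c_s-c_{s+1})\log2 .
\]
This is at least $\delta M/n$ unless $c_1=c_{s+1}$. The latter happens exactly when $s=1$ and $n$ is odd, and $s=1$ means $(r,k)=(4,2)$. Parts \textbf{(a)} and \textbf{(b)} follow.
\end{proof}

In particular, there are $O(1)$ optimal templates, and their supports consist of levels $j$ with $|j-n/2|\le q$.

\section{The weighted chain method}

In this section we prove Theorem \ref{thm:count}. We start by encoding the canonical partitions of the color classes in one monotone function.

A set $T$ is an \textit{upper neighbor} of $S$, and $S$ is a \textit{lower neighbor} of $T$, if $S\subset T$ and $|T|=|S|+1$. We add a symbol $\top$ with $|\top|=n+1$ and regard it as the only upper neighbor of $[n]$. Let $\Sigma=\{0,1,\dots,k-1\}^r$, ordered coordinatewise. A \textit{state function} is a map $g:2^{[n]}\cup\{\top\}\to\Sigma$ with $g(\emptyset)=(0,\dots,0)$ and $g(\top)=(k-1,\dots,k-1)$, such that $g(S)\le g(T)$ whenever $T$ is an upper neighbor of $S$. It \textit{certifies} a map $\chi:\cF\to[r]$ if
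\begin{equation}\label{eq:cert}
g_{\chi(S)}(S)<g_{\chi(S)}(T)\quad\text{for every $S\in\cF$ and every upper neighbor $T$ of $S$.}
\end{equation}
A certified map is a coloring, because a chain of $k$ sets of color $i$ would force $g_i$ to increase $k$ times.

Conversely, let $\chi$ be a coloring. For $S\subseteq[n]$ let $g^\chi_i(S)$ be the length of a longest chain of color $i$ that consists of proper subsets of $S$. Together with the prescribed value at $\top$, this defines a state function $g^\chi$ that certifies $\chi$. A set $S$ of color $i$ lies in antichain number $g_i^\chi(S)+1$ of the canonical partition of its color class. We will use that \textit{$g^\chi(S)$ is determined by the colors of the sets of size less than $|S|$.}

An optimal template $\Lambda$ also has a state function $\sigma^\Lambda$, given by $\sigma^\Lambda_i(S)=|\{j<|S|:i\in\Lambda_j\}|$. In the other direction, a state function $g$ and a maximal chain $\emptyset=S_0\subset S_1\subset\dots\subset S_n$, with $S_{n+1}=\top$, define the template with lists $\{i:g_i(S_j)<g_i(S_{j+1})\}$. We call it the \textit{template of the chain}. If it is an optimal template $\Lambda$, then $g=\sigma^\Lambda$ along the chain, by Lemma \ref{lem:temp} \textbf{(a)}. Let $p(g)$ be the probability that the template of a uniformly random maximal chain is not optimal.

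Two sets are \textit{adjacent} if they have the same size and their symmetric difference has two elements. The \textit{density} of a family in level $j$ is the fraction of $j$-sets that belong to it. For $1\le j\le n-1$ let $(T,T')$ be a uniformly random ordered pair of adjacent $j$-sets, and put
\[
\rho_j(g)=\PP(g(T)\ne g(T')).
\]
We need an isoperimetric inequality for a level. The logarithmic Sobolev inequality of Lee and Yau \cite{LY} states that there is an absolute constant $A$ such that for $1\le j\le n-1$ and every $\varphi:\binom{[n]}{j}\to\mathbb R$,
\[
\EE(\varphi^2\log\varphi^2)-\EE\varphi^2\log\EE\varphi^2\le An\log\Big(\frac{n^2}{j(n-j)}\Big)\,\EE\big(\varphi(T)-\varphi(\pi T)\big)^2,
\]
where $T$ is a uniformly random $j$-set and $\pi$ is a uniformly random transposition of $[n]$. A random transposition either fixes $T$ or moves it to a uniformly random adjacent set. Applying the inequality to an indicator function gives the following.

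\begin{lemma}\label{lem:iso}
If $1\le j\le n-1$ and $\cV\subseteq\binom{[n]}{j}$ has density $v>0$, then
\[
\PP(T\in\cV,\ T'\notin\cV)\ge\frac{\delta\, v\log(1/v)}{n\log n}.
\]
\end{lemma}

The next lemma provides sparse random families on which we will reveal the state function.

\begin{lemma}\label{lem:sample}
There is a random object $\omega$, consisting of families $\cU,\cN\subseteq2^{[n]}$ and maps $u_1,u_2,\nu$, with the following properties.

\textbf{(a)} For every $S\subseteq[n]$, the elements $u_1(S),u_2(S)$ are independent uniformly random upper neighbors of $S$, and they belong to $\cU\cup\{\top\}$.

\textbf{(b)} For every $T\ne\emptyset,[n]$, the set $\nu(T)$ is a uniformly random set adjacent to $T$, and it belongs to $\cN$. The pair $(\cN,\nu)$ is independent of $\cU$, and $\emptyset\notin\cU$ and $\emptyset,[n]\notin\cN$.

\textbf{(c)} For every $j$-set $T$ we have
\[
\binom nj\PP(T\in\cU)=O\Big(\frac{M\log n}{n}\Big),\qquad \binom nj\PP(T\in\cN)=O\Big(\frac{M\log n}{n^2}\Big).
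\]
\end{lemma}

\begin{proof}
Let $1\le j\le n$. Pick each $j$-set with probability $\min\{1,3\log n/(n-j+1)\}$, and then add one upper neighbor of every $(j-1)$-set that has none picked. A given $(j-1)$-set needs this with probability at most $n^{-3}$, and $\binom nj/(n-j+1)=O(M/n)$. So there is a family $\cU_0$ that has $O(M\log n/n)$ members in each level and contains an upper neighbor of every $S\ne[n]$. In the same way, using $\binom nj/(j(n-j))=O(M/n^2)$, we obtain a family $\cN_0$ that has $O(M\log n/n^2)$ members in each of the levels $1,\dots,n-1$ and contains a set adjacent to every $T\ne\emptyset,[n]$.

Apply three independent uniformly random permutations of $[n]$ to $\cU_0$, $\cU_0$ and $\cN_0$, obtaining $\cU_1$, $\cU_2$ and $\cN$. Let $\cU=\cU_1\cup\cU_2$. Choose $u_a(S)$ uniformly among the upper neighbors of $S$ in $\cU_a\cup\{\top\}$, and choose $\nu(T)$ uniformly among the members of $\cN$ adjacent to $T$. The distributions are uniform by symmetry.
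\end{proof}

We can now state the weighted chain inequality. Let $g$ be a state function and let $\cO\subseteq2^{[n]}$. For $S\subseteq[n]$ let $\gamma(S)$ be the coordinatewise minimum of $g(T)$ over $T=u_1(S)$, $T=u_2(S)$ and all upper neighbors $T\in\cO$ of $S$. The \textit{list} of $S$ with respect to $g$ and $\cO$ is
\[
L(S)=\{i\in[r]:g_i(S)<\gamma_i(S)\}.
\]
If $g$ certifies $\chi:\cF\to[r]$, then $\chi(S)\in L(S)$ for all $S\in\cF$. Let $\cS(g,\cO)$ be the family of those sets $S$ that have an upper neighbor $T^\circ\in\cO$ such that $g(T^\circ)\not\ge g(T)$ for at least half of the upper neighbors $T$ of $S$.

\begin{lemma}\label{lem:chain}
For every state function $g$ and every $\cO\subseteq2^{[n]}$,
\[
\EE_\omega\sum_{S\subseteq[n]}\log^+|L(S)|\le t-\delta\Big(M\sum_{j=1}^{n-1}\rho_j(g)+|\cS(g,\cO)|+\frac Mn\,p(g)\Big).
\]
\end{lemma}

\begin{proof}
Take a uniformly random maximal chain $S_0\subset\dots\subset S_n$, put $S_{n+1}=\top$, and independently for each $j$ take a uniformly random upper neighbor $T_j$ of $S_j$. The triple $(S_j,S_{j+1},T_j)$ is distributed as $(S,u_1(S),u_2(S))$ for a uniformly random $j$-set $S$. Define $\gamma_j$ and $L_j$ as $\gamma(S_j)$ and $L(S_j)$ above, using $S_{j+1}$ and $T_j$ in place of $u_1(S_j)$ and $u_2(S_j)$. Then $g(S_j)\le\gamma_j\le g(S_{j+1})$. So $L=(L_0,\dots,L_n)$ is a template whose lists are contained in those of the template of the chain. The left-hand side of the inequality equals $\EE\val(L)$, and Lemma \ref{lem:temp} \textbf{(b)} gives
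\begin{equation}\label{eq:first}
\EE\val(L)\le t-\delta Mp(g)/n.
\end{equation}

Call $j$ \textit{wasteful} if $\gamma_j\ne g(S_{j+1})$, and let $w$ be the number of wasteful indices. We have
\[
\sum_j|L_j|\le\sum_j\|\gamma_j-g(S_j)\|_1=q-\sum_j\|g(S_{j+1})-\gamma_j\|_1\le q-w.
\]
Hence $w\le q$, and $\val(L)\le t-\delta M$ whenever $w\ge1$, by Lemma \ref{lem:temp} \textbf{(c)}. It follows that
\begin{equation}\label{eq:second}
\EE\val(L)\le t-\delta M\,\EE w/q.
\end{equation}

We bound $\EE w$ in two ways. The index $j$ is wasteful if $g(T_j)\not\ge g(S_{j+1})$. By symmetry this has probability at least $\frac12\PP(g(T_j)\ne g(S_{j+1}))$. For $j\le n-2$ the sets $T_j$ and $S_{j+1}$ are distinct with probability at least $1/2$, and then they form a uniformly random adjacent pair. So $\EE w\ge\frac14\sum_j\rho_j(g)$. Also, given that $S_j\in\cS(g,\cO)$, the index $j$ is wasteful with probability at least $1/2$. So $\EE w\ge|\cS(g,\cO)|/(2M)$. Inserting these two bounds in \eqref{eq:second} and averaging the results with \eqref{eq:first} finishes the proof.
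\end{proof}

For a coloring $\chi$ of $\cF$ and an optimal template $\Lambda$, let $\cV=\{S:g^\chi(S)\ne\sigma^\Lambda(S)\}$. We say that $\chi$ is \textit{close} to $\Lambda$ if $\cV$ has density at most $e^{-\sqrt n}$ in every level. By \eqref{eq:cert},
\begin{equation}\label{eq:off}
\text{if $S\in\cF$ and $\chi(S)\notin\Lambda_{|S|}$, then $S\in\cV$ or all upper neighbors of $S$ are in $\cV$.}
\end{equation}
By double counting, the $j$-sets all of whose upper neighbors lie in a given family have density at most the density of that family in level $j+1$. So if $\chi$ is close to $\Lambda$, then at most $2(n+1)e^{-\sqrt n}M\le M/n$ sets have a color outside their list, and $\chi$ follows $\Lambda$. Therefore Theorem \ref{thm:count} is a consequence of the bound $f(r,k;n)\ge e^t$ and the next proposition.

\begin{proposition}\label{prop:global}
If $\col(\cF)\ge e^t$, then $\log\col(\cF)\le t+e^{-\sqrt n}M$, and a $(1-o(1))$-fraction of the colorings of $\cF$ are close to some optimal template.
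\end{proposition}

\begin{proof}
We write $H$ for Shannon entropy and put $\lambda=n^{2/3}$. Suppose that $Y,Z$ take values in $\Sigma$ and $\PP(Y\ne Z)=x$. Fano's inequality and the bound $x\log(1/x)\le\lambda x+e^{-\lambda}$ give
\begin{equation}\label{eq:fano}
H(Y\mid Z)\le2\lambda x+e^{-\lambda}.
\end{equation}

Let $\chi$ be a uniformly random coloring of $\cF$, independent of $\omega$, and let $g=g^\chi$. Let $\tau_j$ be a most frequent value of $g$ on level $j$, chosen by some fixed rule, and let $\tau=(\tau_0,\dots,\tau_n)$. Let $e_j$ be the fraction of $j$-sets $T$ with $g(T)\ne\tau_j$. We have $e_0=e_n=0$. Every value other than $\tau_j$ is taken by at most half of level $j$, so Lemma \ref{lem:iso} yields
\begin{equation}\label{eq:poincare}
e_j=O(n\log n)\,\rho_j(g)\qquad(1\le j\le n-1).
\end{equation}
Put $W=\EE\sum_j\rho_j(g)$. We reveal first $\tau$, then $g$ on $\cN$, then $g$ on $\cU$, and finally $\chi$. This gives
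\[
\log\col(\cF)=H(\chi\mid\omega)\le H(\tau)+H(g|_\cN\mid\tau,\omega)+H(g|_\cU\mid g|_\cN,\omega)+H(\chi\mid g|_\cU,\omega).
\]

The first term is $O(n)$. For the second term we apply \eqref{eq:fano} to $g(T)$ and $\tau_{|T|}$ for each $T\in\cN$. By Lemma \ref{lem:sample} \textbf{(c)} and \eqref{eq:poincare}, this term is at most
\[
O\Big(\frac{M\log n}{n^2}\Big)\lambda\sum_j\EE e_j+2^ne^{-\lambda}=O\Big(\frac{\lambda\log^2n}{n}\Big)MW+2^ne^{-\lambda}.
\]
For the third term we fix $\omega$, apply \eqref{eq:fano} to $g(T)$ and $g(\nu(T))$ for each $T\in\cU\setminus\{[n]\}$, and then average over $\omega$. By Lemma \ref{lem:sample} \textbf{(b)} and \textbf{(c)}, this term is at most
\[
O\Big(\frac{\lambda\log n}{n}\Big)MW+2^ne^{-\lambda}+O(1).
\]
For the last term we reveal the colors in order of increasing set size, and use the lists with respect to $g$ and $\cO=\emptyset$. When we reach $S\in\cF$, the vector $g(S)$ is determined by the earlier colors, and $\gamma(S)$ is determined by $g|_\cU$ and $\omega$. So $L(S)$ is known, and it contains $\chi(S)$. By Lemma \ref{lem:chain}, the last term is at most
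\[
\EE\sum_{S\in\cF}\log|L(S)|\le t-\delta MW-\delta M\,\EE p(g)/n.
\]

As $\lambda\log^2n=o(n)$, adding up the four bounds gives
\[
t\le\log\col(\cF)\le t-\delta MW-\delta M\,\EE p(g)/n+O(2^ne^{-\lambda}).
\]
Since $2^n=O(\sqrt nM)$, the first claim follows, and both $W$ and $\EE p(g)$ are $O(n^2e^{-\lambda})$. By \eqref{eq:poincare} and Markov's inequality, with probability $1-o(1)$ we have $\sum_je_j\le e^{-\sqrt n}$ and $p(g)<1/2$. In that case some maximal chain has an optimal template $\Lambda$ and also satisfies $g(S_j)=\tau_j$ for all $j\le n$. Then $\tau_j$ is the value of $\sigma^\Lambda$ on level $j$, so $\chi$ is close to $\Lambda$.
\end{proof}

Corollary \ref{cor:asym} follows from Theorem \ref{thm:count} \textbf{(a)} and Lemma \ref{lem:temp}.

\section{The recoloring operation and the proof of Theorem \ref{thm:main}}

The error term in Theorem \ref{thm:count} is far too large to detect the addition or removal of a single set. We therefore compare $\cF$ directly with $\cF_\Lambda$. Given a coloring of $\cF$, we erase those of its defects that are linked to the symmetric difference $\cF\triangle\cF_\Lambda$, and we leave all other defects in place.

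\begin{lemma}\label{lem:local}
Let $\Lambda$ be an optimal template and let $\cF\subseteq2^{[n]}$ with $\cF\ne\cF_\Lambda$. Let $\cC$ be the set of colorings of $\cF$ that are close to $\Lambda$, and let $\cC^*$ be the set of colorings of $\cF_\Lambda$ that follow $\Lambda$. Then $|\cC|\le\frac23|\cC^*|$.
\end{lemma}

\begin{proof}
We may assume that $\cC\neq\emptyset$. Write $\sigma=\sigma^\Lambda$ and $\cX=\cF\triangle\cF_\Lambda$. The distance of two sets is the size of their symmetric difference.

\vskip 0.2truecm
\noindent\textit{The defects.} Fix $\chi\in\cC$, and let $g=g^\chi$ and $\cV=\{S:g(S)\ne\sigma(S)\}$. As $\chi$ is close to $\Lambda$, neither $\emptyset$ nor $[n]$ is in $\cV$. Join two members of $\cV\cup\cX$ if their distance is at most $10$, and let $\cK$ consist of the members of $\cV$ whose component meets $\cX$. Then
\begin{equation}\label{eq:far}
\text{every member of $\cV\setminus\cK$ has distance more than $10$ from $\cK\cup\cX$.}
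\end{equation}
Let $\hat g$ be equal to $g$ on $\cK$ and to $\sigma$ elsewhere. Let $\check g$ be equal to $g$ on $\cV\setminus\cK$ and to $\sigma$ elsewhere. Consider a set and one of its upper neighbors. By \eqref{eq:far}, the function $\hat g$ agrees on both of them with $g$ or on both of them with $\sigma$, and the same holds for $\check g$. So $\hat g$ and $\check g$ are state functions.

Call $T\in\cK$ \textit{lonely} if fewer than $n/5$ members of $\cK$ are adjacent to it, and let $\cO$ be the family of lonely sets. Let $v_j$ be the density of $\cK$ in level $j$, and put
\[
m=M\sum_jv_j,\qquad \Delta=\frac{m}{\sqrt n\log n}+n|\cO|.
\]
Note that $|\cK|\le m$. If $\cK\ne\emptyset$, then $\cO\ne\emptyset$ or $|\cK|\ge n/5$, so $\Delta\ge\sqrt n/(5\log n)$.

From now on $L(S)$ denotes the list of $S$ with respect to $\hat g$ and $\cO$. We claim that
\begin{equation}\label{eq:loss}
\EE_\omega\sum_{S\subseteq[n]}\log^+|L(S)|\le t-\delta\Delta.
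\end{equation}
As $v_j\le e^{-\sqrt n}$, Lemma \ref{lem:iso} gives $\rho_j(\hat g)\ge\delta v_j/(\sqrt n\log n)$. By Lemma \ref{lem:chain}, it remains to show that $|\cS(\hat g,\cO)|\ge n|\cO|/5$.

Let $T\in\cO$ and $j=|T|$. Suppose that $g_i(T)>\sigma_i(T)$ for some $i$. Then $\sigma_i(T)<k-1$, so $j\le n/2+q$. A longest chain of color $i$ below $T$ consists of subsets of some lower neighbor $S$ of $T$. All the other $n-j\ge n/5$ upper neighbors $T'$ of $S$ satisfy $g_i(T')\ge g_i(T)>\sigma_i(T')$, so they belong to $\cK$. This is impossible, as $T$ is lonely. Hence $g(T)\le\sigma(T)$ and $g(T)\ne\sigma(T)$. In particular $\sigma(T)$ is not the zero vector, so $j\ge2n/5$. Every set adjacent to $T$ shares exactly one lower neighbor with $T$. Thus at least $j-n/5\ge n/5$ lower neighbors $S$ of $T$ have $T$ as their only upper neighbor in $\cK$. As $j<n$, such an $S$ has at least two upper neighbors, and $\hat g$ takes the value $\sigma(T)\not\le\hat g(T)$ on all of them except $T$. So $S\in\cS(\hat g,\cO)$. Different lonely sets give different sets $S$, and \eqref{eq:loss} follows.

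\vskip 0.2truecm
\noindent\textit{The record.} By some fixed rule, choose a maximal subfamily $\cD\subseteq\cK\setminus\cO$ whose members have pairwise distances greater than $4$. The balls of radius $2$ around the members of $\cD$ are disjoint, and each contains at least $n/5$ members of $\cK$. So $|\cD|\le5m/n$. Put
\[
\cH=\cD\cup\cO\cup(\cK\cap\cU),\qquad Z=(\cH,\cO,g|_\cH).
\]
We call $Z$ the \textit{record} of $\chi$ and $\omega$. Every member of $\cK$ is within distance $4$ of $\cH$. By Lemma \ref{lem:sample} \textbf{(c)},
\begin{equation}\label{eq:small}
\log n\cdot\EE_\omega|\cH|=O\Big(\frac{m\log^2n}{n}+|\cO|\log n\Big)=o(1)\cdot\Delta,
\end{equation}
where the $o(1)$ is uniform in $\cF$ and $\chi$.

We next count the possible records. Every member of $\cH$ is linked to $\cX$ by a path through $\cK$ with steps of length at most $10$. Moving the inner points of this path to nearby members of $\cH$, we get a path through $\cH$ with steps of length at most $18$. So we can partition $\cH$ into possibly empty families $\cY_X$, $X\in\cX$, such that $\cY_X\cup\{X\}$ is connected by steps of length at most $18$. If $|\cY_X|=s\ge1$, then $\cY_X\cup\{X\}$ is the set of points visited by a walk from $X$ with $2s$ such steps, and there are at most $n^{19}$ choices for each step. So there are at most $2n^{38s}(2|\Sigma|)^s\le n^{39s}$ choices for $\cY_X$, its intersection with $\cO$ and the values of $g$ on it. Summing over all possible records, we obtain
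\begin{equation}\label{eq:kraft}
\sum_Zn^{-41|\cH|}\le\Big(\sum_{s\ge0}n^{-2s}\Big)^{|\cX|}\le e^{|\cX|/n}.
\end{equation}

\vskip 0.2truecm
\noindent\textit{The recoloring.} Let $\cR$ consist of $\cX$ and all sets within distance $5$ of $\cH$. It is determined by the record. We note two properties.
\begin{itemize}
\item[(i)] If $S\notin\cR$, then neither $S$ nor any upper neighbor of $S$ is in $\cK$. So on these sets $\check g=g$ and $\hat g=\sigma$, and $L(S)=\Lambda_{|S|}$.
\item[(ii)] If $S\in\cR$, then by \eqref{eq:far} neither $S$ nor any upper neighbor of $S$ is in $\cV\setminus\cK$. So on these sets $\check g=\sigma$ and $\hat g=g$.
\end{itemize}
Define $\chi^*:\cF_\Lambda\to[r]$ as follows. On $\cF_\Lambda\setminus\cR=\cF\setminus\cR$ it agrees with $\chi$. Each $S\in\cF_\Lambda\cap\cR$ receives a uniformly random color from $\Lambda_{|S|}$, independently of all other choices. By (i) and (ii), $\check g$ certifies $\chi^*$. Since $\chi$ follows $\Lambda$, so does $\chi^*$. Thus $\chi^*\in\cC^*$.

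\vskip 0.2truecm
\noindent\textit{The comparison.} Now let $\chi$ be uniformly distributed on $\cC$ and independent of $\omega$. Expanding $H(\chi,\chi^*\mid\omega)$ in two ways, we get
\begin{equation}\label{eq:two}
\log|\cC|+H(\chi^*\mid\chi,\omega)\le\log|\cC^*|+H(Z)+H(\chi\mid\chi^*,Z,\omega).
\end{equation}
By construction, $H(\chi^*\mid\chi,\omega)=\EE\sum_{S\in\cR}\log^+|\Lambda_{|S|}|$. By \eqref{eq:kraft} and Gibbs' inequality, $H(Z)\le41\log n\cdot\EE|\cH|+|\cX|/n$.

For the last term of \eqref{eq:two} we reveal $\chi$ in order of increasing set size. If $S\in\cF\setminus\cR$, then $\chi(S)=\chi^*(S)$ is already known. Let $S\in\cF\cap\cR$. By (ii), $\hat g(S)=g(S)$ is determined by the earlier colors. The record gives $\cO$ and the values of $\hat g$ on $\cO$. It also gives $\hat g$ on $\cU$, because $\hat g=\sigma$ on $\cU\setminus\cH$. So $L(S)$ is known, and by (ii) and \eqref{eq:cert} it contains $\chi(S)$. Hence the last term is at most $\EE\sum_{S\in\cF\cap\cR}\log|L(S)|$.

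By (i), and since $\cF_\Lambda\setminus\cF\subseteq\cR$, we have
\[
\sum_{S\in\cF\cap\cR}\log|L(S)|-\sum_{S\in\cR}\log^+|\Lambda_{|S|}|\le\sum_{S\subseteq[n]}\log^+|L(S)|-t-\sum_{S\in\cF_\Lambda\setminus\cF}\log^+|L(S)|.
\]
Let us bound the last sum from below for a fixed $\chi$. A set $S\in\cF_\Lambda\setminus\cF$ has $L(S)=\Lambda_{|S|}$, which has at least two colors, unless one of $S,u_1(S),u_2(S)$ is in $\cK$ or $S$ has a lonely upper neighbor. The expected number of these exceptions is at most $3m+n|\cO|$. On the other hand, by \eqref{eq:off} and \eqref{eq:far}, every $S\in\cF\setminus\cF_\Lambda$ is in $\cK$ or has all its upper neighbors in $\cK$. So $|\cF\setminus\cF_\Lambda|\le2m$. As $5m+n|\cO|\le5\Delta\sqrt n\log n$, we obtain
\[
\EE_\omega\sum_{S\in\cF_\Lambda\setminus\cF}\log^+|L(S)|\ge y\log2,\qquad\text{where }y=\max\{0,\ |\cX|-5\Delta\sqrt n\log n\}.
\]

Inserting these estimates, \eqref{eq:loss} and \eqref{eq:small} in \eqref{eq:two} gives
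\[
\log|\cC^*|-\log|\cC|\ge\EE_\chi\big[(\delta-o(1))\Delta+y\log2-|\cX|/n\big].
\]
Since $|\cX|/n\le y/n+o(1)\cdot\Delta$, the quantity in brackets is at least $(\delta-o(1))\Delta+y(\log2-1/n)$. If $\cK=\emptyset$, then $\Delta=0$ and $y=|\cX|\ge1$. If $\cK\ne\emptyset$, then $\Delta\ge\sqrt n/(5\log n)$. In both cases this quantity is at least $\log(3/2)$, which proves the lemma.
\end{proof}

To sum over the optimal templates we need two crude bounds.

\begin{lemma}\label{lem:crude}
Let $\Lambda$ and $\Lambda'$ be optimal templates.

\textbf{(a)} If $|\cF\triangle\cF_\Lambda|>M/5$, then at most $e^{t-\delta M}$ colorings of $\cF$ follow $\Lambda$.

\textbf{(b)} If $\Lambda\ne\Lambda'$ and $\cF_\Lambda=\cF_{\Lambda'}$, then at most $e^{t-\delta M}$ colorings of $\cF_\Lambda$ follow both templates.
\end{lemma}

\begin{proof}
To prove \textbf{(a)}, suppose that some coloring of $\cF$ follows $\Lambda$. Then $|\cF\setminus\cF_\Lambda|\le M/n$, so $|\cF|=O(M)$ and $|\cF_\Lambda\setminus\cF|\ge M/6$. The sets colored outside their lists, together with their colors, can be chosen in $e^{o(M)}$ ways. All non-empty lists have at least two colors, so the remaining sets can be colored in at most $e^t2^{-M/6}$ ways.

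For \textbf{(b)} we may assume that $\Lambda_j\not\subseteq\Lambda'_j$ for some $j$. The at most $2M/n$ exceptional sets and their colors can again be chosen in $e^{o(M)}$ ways. Every other set of level $j$ has its color in $\Lambda_j\cap\Lambda'_j$. This leaves at most $e^t(1-1/r)^{\binom nj-2M/n}$ possibilities, and $\binom nj=(1-o(1))M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cF$ be extremal, so that $\col(\cF)\ge e^t$. Suppose that $\cF$ is not the support of an optimal template. For an optimal $\Lambda$, let $\cC_\Lambda$ and $\cC^*_\Lambda$ be the sets defined in Lemma \ref{lem:local}. By Proposition \ref{prop:global},
\[
\col(\cF)\le(1+o(1))\sum_\Lambda|\cC_\Lambda|,
\]
where the sum has $O(1)$ terms. By Lemma \ref{lem:crude} \textbf{(a)}, the templates with $|\cF\triangle\cF_\Lambda|>M/5$ contribute only $o(e^t)$. Hence some optimal template has a support $\cF^*$ with $|\cF\triangle\cF^*|\le M/5$. This support is unique, since different supports differ in at least $M/2$ sets. Lemma \ref{lem:local} and Lemma \ref{lem:crude} \textbf{(b)} now give
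\[
\col(\cF)\le\Big(\frac23+o(1)\Big)\sum_{\Lambda:\,\cF_\Lambda=\cF^*}|\cC^*_\Lambda|+o(e^t)\le\Big(\frac23+o(1)\Big)\col(\cF^*),
\]
where we used $\col(\cF^*)\ge e^t$. This contradicts the choice of $\cF$.

So every extremal family is the support of an optimal template. By Lemma \ref{lem:temp} \textbf{(a)}, it is a union of $h$ middle levels, or else $(r,k)=(4,2)$, $n$ is odd and it is a single middle level. In the latter case it has exactly $4^M$ colorings. But the union of the two middle levels has more: there are $4^M$ colorings that use colors $1,2$ on the lower level and colors $3,4$ on the upper level, and another $4^M$ with the roles exchanged. So this case does not occur.

Finally, taking complements does not change the number of colorings. Thus if there are two unions of $h$ middle levels, then both are extremal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trivial}]
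For $r\le3$ we have $h=k-1$. For $r\ge4$ the integer nearest to $r(k-1)/3=k-1+(r-3)(k-1)/3$ is at least $k$, unless $(r,k)=(4,2)$. In that case $h=k-1$ exactly when $n$ is even. If $h=k-1$, then the extremal families contain no chain of $k$ sets, so every map to $[r]$ is a coloring.
\end{proof}

\section{Remarks}

Theorem \ref{thm:main} is a statement about large $n$. We have not tried to optimize $n_0(r,k)$, and the argument says nothing about small ground sets. It would be interesting to know how fast $r$ and $k$ may grow with $n$ before the answer changes.

\bigskip
Outside the cases of Corollary \ref{cor:trivial} we know the extremal families, but we know their number of colorings only up to the factor $\exp(e^{-\sqrt n}M)$ in Theorem \ref{thm:count}. The colorings that have a few sets colored outside their lists should account for the missing factor. An asymptotic formula for $f(r,k;n)$ might be obtained by a cluster expansion, as in \cite{JK}.

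\bigskip
One can also forbid monochromatic copies of a poset $P$ other than a chain. Let $f(r,P;n)$ be the corresponding maximum. If the longest chain of $P$ has $k$ elements, then $f(r,P;n)\ge f(r,k;n)$. Bukh \cite{B} proved that if the Hasse diagram of $P$ is a tree, then the largest $P$-free family has size $(k-1+o(1))M$. We ask whether $\log f(r,P;n)=(1+o(1))\log f(r,k;n)$ holds for all such posets.

\end{document}
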